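\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,tikz-cd,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmkx}[thmx]{Remark}
\numberwithin{equation}{subsection}
\makeatletter
\let\c@equation\c@subsubsection
\makeatother

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Zpbar}{\overline{\mathbf{Z}}_p}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rK}{\mathrm{K}}
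\newcommand{\rI}{\mathrm{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Xt}{\mathcal{X}_n^{\eta,\tau}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ov}{\overline}
\newcommand{\til}{\widetilde}
\newcommand{\sig}{\sigma}
\newcommand{\veps}{\varepsilon}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-Ind}

\title{A short proof of the spectral mod $p$ Satake isomorphism for $\GL_n$}
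\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $p$-adic field and a non-Steinberg Serre weight $\sig$ of $\GL_n$, H.~Lee embedded the ring of functions on the component $\cC_\sig$ of the reduced Emerton--Gee stack into the Hecke algebra of $\sig$. For generic $\sig$, he showed that this embedding is an isomorphism compatible with the local Langlands correspondence. We give a short proof of his theorem, under a slightly weaker genericity hypothesis. Weierstrass division turns Hecke operators into functions. Potentially crystalline representations with nearly ordinary slopes show that there are no other functions. The proof needs no local models, no normality, no Bushnell--Kutzko theory, and no reduction to $\GL_2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The classical Satake isomorphism can be read as saying that spherical Hecke operators are the functions on the moduli of unramified Langlands parameters. The categorical $p$-adic Langlands program suggests a version in characteristic $p$, in which the moduli space is an irreducible component of the reduced Emerton--Gee stack \cite[\S7.9]{EGH22}. Lee \cite{Lee} established this version for $\GL_n$. The purpose of this paper is to simplify its proof.

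Here is the setting; conventions are in \S\ref{sec2}. We fix a $p$-adic field $K$ of ramification index $e$, with residue field $k$, and a large coefficient ring $\cO$ with residue field $\F$. Put $\rG=\GL_n(K)$ and $\rK=\GL_n(\cO_K)$, and let $B=TU$ be the upper triangular Borel subgroup. A representation $V$ of $\rK$ has the Hecke algebra $\cH(V)=\End_\rG(\cind_\rK^\rG V)$.

A Serre weight $\sig$ of highest weight $\mu$ labels a component $\cC_\sig$ of the reduced Emerton--Gee stack $\cX_{n,\red}$, and $\mu$ labels a component $\cC_\mu$ of the analogous stack for $T$. Class field theory gives an isomorphism $\ov\Psi_\mu$ from the Hecke algebra $\cH(\mu)$ of $T(K)$ to $\cO(\cC_\mu)$. On the automorphic side there is the mod $p$ Satake transform $\cS_\sig:\cH(\sig)\hookrightarrow\cH(\mu)$ of \cite{Her11,HV15}. Its Galois counterpart $S_\sig:\cO(\cC_\sig)\to\cO(\cC_\mu)$ is the pullback along $(\theta_i)_i\mapsto\bigoplus_i\theta_i\ov\veps^{\,n-i}$, where $\veps$ is the cyclotomic character.

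The Teichm\"uller lift $\til\mu$ determines a tame inertial type $\tau$ and a representation $\sig^\circ(\tau)=\Ind_{B(k)}^{\GL_n(k)}\til\mu$ which surjects onto $\sig$. Let $\Xt$ be the potentially crystalline stack of type $\tau$ and Hodge--Tate weights $\eta=(n-1,\dots,0)$. A homomorphism $\Psi^\tau:\cH(\sig^\circ(\tau))\to\cO(\Xt)$ \emph{interpolates the local Langlands correspondence} $r_p$ if every $\phi\in\cH(\sig^\circ(\tau))$ acts on $\Hom_\rK(\sig^\circ(\tau),r_p^{-1}(\WD(\rho)))$ by the scalar $\Psi^\tau(\phi)(\rho)$, for all $\rho\in\Xt(\Zpbar)$.

\begin{thmx}\label{thm:main}
Let $\sig$ be a non-Steinberg Serre weight.
\begin{enumerate}
\item The map $S_\sig$ is injective, and there is a unique homomorphism $\ov\Phi_\sig:\cO(\cC_\sig)\hookrightarrow\cH(\sig)$ with
\[
\cS_\sig\circ\ov\Phi_\sig=\ov\Psi_\mu^{-1}\circ S_\sig .
\]
Also $\cC_\sig\subset\Xt$, so that there is a restriction map $R^\tau_\sig:\cO(\Xt)\to\cO(\cC_\sig)$.
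\item Assume that $\sig$ is $(e+1)(n-1)$-deep, or more generally separated (Definition \ref{defn:sep}). Then a unique homomorphism $\Psi^\tau$ interpolates the local Langlands correspondence. Every endomorphism $\phi$ of $\cind_\rK^\rG\sig^\circ(\tau)$ induces an endomorphism $\cR(\phi)$ of the quotient $\cind_\rK^\rG\sig$. The map $\ov\Phi_\sig$ has an inverse $\ov\Psi_\sig$, and the following diagram commutes:
\[
\begin{tikzcd}
\cH(\sig^\circ(\tau)) \arrow[r,two heads,"\cR"] \arrow[d,"\Psi^\tau"] & \cH(\sig) \arrow[r,hook,"\cS_\sig"] \arrow[d,"\ov\Psi_\sig"] & \cH(\mu) \arrow[d,"\ov\Psi_\mu"]\\
\cO(\Xt) \arrow[r,two heads,"R^\tau_\sig"] & \cO(\cC_\sig) \arrow[r,hook,"S_\sig"] & \cO(\cC_\mu).
\end{tikzcd}
\]
\end{enumerate}
\end{thmx}

This is the main theorem of \cite{Lee}, where (2) is proved for $((e+1)(n-1)+2)$-deep weights. We use no result of that paper. Its proof has three substantial parts, and we replace each by a direct argument.

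The first part presents integral Hecke algebras by means of the theory of types. No presentation is needed. In \S\ref{sec3} we write down one coset sum, and evaluate it once on a principal series and once on $\cind_\rK^\rG\sig$.

The second part shows that certain minors of the Frobenius of a Breuil--Kisin module at $u=0$ are divisible by powers of $p$ in families. In \cite{Lee} this comes from the normality of Pappas--Zhu local models and de Jong's theorem on bounded functions. In \S\ref{sec4} we divide \emph{before} setting $u=0$. The divisor is then a power of an Eisenstein polynomial. Divisibility by it is the vanishing of a remainder, which can be checked at $\Zpbar$-points of any reduced flat base.

The third part shows that functions on $\cC_\sig$ have no poles in the Satake coordinates. In \cite{Lee} this is reduced to the description in \cite{CEGS24} of the components of stacks of rank two Breuil--Kisin modules. In \S\ref{sec5} we treat all $n$ at once. A pole would give a function on a quasi-compact formal scheme which vanishes on the reduced special fibre, yet takes values of arbitrarily small valuation. No such function exists.

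\begin{rmkx}
Before \cite{Lee}, the ring $\cO(\cC_\sig)$ had been computed for unramified $K$: in \cite{GKKSW} for $n=2$ and most $\sig$, and in \cite{HJKLW} for all $n$ and $(3n-1)$-deep $\sig$. The latter uses the local models of \cite{LLLM23} and Demazure resolutions. More recently, Wang \cite{Wang} interpolated Weil--Deligne representations over the rigid generic fibres of tame potentially semistable stacks. Lee also constructs analogues of $\Psi^\tau$ for other tame types and Hodge--Tate weights. They do not enter Theorem \ref{thm:main}, and we do not treat them.
\end{rmkx}

\begin{rmkx}
Several ideas below are borrowed. The functions $F_I$ of \S\ref{subsec:func} are those of \cite{Lee}, who follows \cite{LLMPQ}. The proof that $S_\sig$ is injective and the final evaluation on split representations are also Lee's. The description of Hodge types by divisibility of minors, and the uniqueness of Breuil--Kisin lattices of generic type, go back to \cite{LLLM18,LLLM23}. Lemma \ref{lem:wa} adapts \cite{FR05}, \cite[\S3]{BS07} and \cite[Prop.~4.5.2]{EGH13}. The family of extensions in \S\ref{subsec:ord} is built as in \cite[Ch.~5]{EG23}. Proposition \ref{prop:eigen} is a classical computation, and Proposition \ref{prop:R} is close to \cite[Prop.~1.4]{Her11} and \cite{Oll15}. We have not seen the argument of \S\ref{subsec:poles} elsewhere.
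\end{rmkx}

\section{Notations and preliminaries}\label{sec2}

\subsection{Galois theory}
The prime $p$ is arbitrary. Let $q=p^f=\#k$ and $K_0=W(k)[1/p]$, and fix a uniformizer $\pi$ of $K$. The ring $\cO\subset\Zpbar$ is the ring of integers of a sufficiently large finite extension of $\Qp$, and $\varpi$ is its uniformizer. The valuation on $\Qpbar$ is normalized by $\val(q)=1$. We number the embeddings $\kappa_j:k\to\F$ by $j\in\Z/f$, so that $\kappa_{j+1}^p=\kappa_j$.

Characters of $K^\times$ and of the Weil group are identified by the Artin map which sends $\pi$ to a geometric Frobenius. The unramified character $\pi\mapsto t$ is written $\ur_t$. The Hodge--Tate weight of $\veps$ is $1$. The Frobenius-semisimplified Weil--Deligne representation $\WD(\rho)$ is covariant in $\rho$, so $\WD(\veps)=\ur_{1/q}$. We put $r_p(\Pi)=\mathrm{rec}(\Pi\otimes|\det|^{(n-1)/2})$. These are the conventions of \cite{Lee}.

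\subsection{Serre weights and tame types}
Let $\sig$ have $p$-restricted highest weight $(\lambda_j)_j\in(\Z^n)^{\Z/f}$. Then $T(k)$ acts on the line $\sig^{U(k)}$ by $\mu=(\mu_1,\dots,\mu_n)$, where $\mu_a=\prod_j\kappa_j^{\lambda_{j,a}}$. The weight $\sig$ is \emph{non-Steinberg} if no $a$ satisfies $\lambda_{j,a}-\lambda_{j,a+1}=p-1$ for all $j$. It is \emph{$\delta$-deep} if each integer $\lambda_{j,a}-\lambda_{j,b}+b-a$ with $a<b$ has distance greater than $\delta$ from $p\Z$.

\begin{defn}\label{defn:sep}
Put $H=e(n-1)\frac{q-1}{p-1}$. We call $\sig$ \emph{separated} if $\mu_a\ne\mu_b\kappa_j^m$ for all $a\neq b$, all $j$, and all $0\le m\le H$.
\end{defn}

If $\sig$ is separated, the $\mu_a$ are distinct. Also $H<q-1$, since every character of $k^\times$ is $\kappa_0^m$ with $0\le m<q-1$.

\begin{lem}\label{lem:deep}
An $(e+1)(n-1)$-deep weight is separated.
\end{lem}
\begin{proof}
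Let $a<b$ and write $\lambda_{j,a}-\lambda_{j,b}+b-a=pn_j+r_j$ with $(e+1)(n-1)<r_j<p-(e+1)(n-1)$. As $\lambda_j$ is $p$-restricted, $0\le n_j<b-a$. We have $\mu_a/\mu_b=\prod_j\kappa_j^{c_j}$ with $c_j=r_j-(b-a)+n_{j+1}$, and $\mu_b/\mu_a=\prod_j\kappa_j^{p-1-c_j}$. All these exponents lie strictly between $e(n-1)$ and $p-1-e(n-1)$. Reading them as digits in base $p$, we see that for each $j$ both characters have the form $\kappa_j^m$ with $H<m<q-1$.
\end{proof}

Let $\chi_i$ be the character of $K^\times$ which is trivial on $\pi$ and is the Teichm\"uller lift of $\mu_i$ on $\cO_K^\times$. Then $\tau=\bigoplus_i\chi_i|_{I_K}$. For $\rho\in\Xt(\Zpbar)$ we can write
\[
\WD(\rho)\simeq\textstyle\bigoplus_i\chi_i\,\ur_{q^{i-n}t_i},\qquad t\in(\Qpbar^\times)^n .
\]
We call $t$ a \emph{parameter} of $\rho$. It is unique if the $\mu_i$ are distinct. The normalization is such that $\bigoplus_i\chi_i\ur_{t_i}\veps^{n-i}$ has parameter $t$ when the $t_i$ are units.

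We call $\nu\in\Z^n$ \emph{dominant} if $\nu_1\ge\dots\ge\nu_n$, and write $\nu^+$ for the dominant rearrangement of $\nu$. Put
\[
m_\nu(t)=q^{\langle\eta,\,\nu^+-\nu\rangle}\,t_1^{\nu_1}\cdots t_n^{\nu_n}.
\]
The exponent of $q$ is zero if $\nu$ is dominant, and is a positive integer otherwise. Let $[d]=\{1,\dots,d\}$. If $\nu$ is the indicator vector of a subset $J\subset[n]$ of size $d$, we write $m_J$ for $m_\nu$, so that
\begin{equation}\label{eq:mJ}
m_J(t)=q^{-\binom d2}\prod_{j\in J}q^{j-1}t_j .
\end{equation}

\subsection{The Emerton--Gee stack}\label{subsec:EG}
The component $\cC_\mu\simeq[\G_m^n/\G_m^n]$ (trivial action) parametrizes the tuples $(\ov\chi_i\ur_{x_i})_i$. Thus $\cO(\cC_\mu)=\F[x_1^{\pm1},\dots,x_n^{\pm1}]$. We identify $\cH(\mu)$ with this ring through $\ov\Psi_\mu$, which sends the operator supported on $\pi^{-\nu}T(\cO_K)$ with value $1$ at $\pi^{-\nu}$ to $x^\nu$. The monomials $x^\nu$ with $\nu$ dominant span the subring
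\[
\cH^+=\F[y_1,\dots,y_{n-1},y_n^{\pm1}],\qquad y_d=x_1\cdots x_d .
\]

We say that $\rhobar:G_K\to\GL_n(\Fpbar)$ is \emph{ordinary with eigenvalues $x$} if it is conjugate to an upper triangular representation whose $i$-th diagonal character is $\psi_i(x)=\ov\chi_i\ur_{x_i}\ov\veps^{\,n-i}$. We use the following facts from \cite{EG23}, with components labelled as in \cite{Lee}.
\begin{itemize}
\item[(EG1)] The stack $\cX_{n,\red}$ is algebraic and of finite type over $\F$. Over $\Fpbar$, its irreducible component $\cC_\sig$ has a dense open substack of ordinary representations with a unique stable flag. The eigenvalues define a morphism from this substack to $\G_m^n$, which is dominant if $\sig$ is non-Steinberg (Thms.~5.5.12 and 6.5.1).
\item[(EG2)] The semisimplification of $\rhobar$ lies in the closure of $\rhobar$ (Thm.~6.6.3).
\item[(EG3)] The Herr complex of a projective \'etale $(\varphi,\Gamma)$-module over a finite type $\F$-algebra is perfect in degrees $[0,2]$ and commutes with base change. Its $H^1$ classifies extensions, and at closed points it computes Galois cohomology (\S5.1).
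\item[(EG4)] The closed substack $\Xt\subset\cX_n$ is a $p$-adic formal algebraic stack, flat and of finite type over $\cO$. Its $\Zpbar$-points are the potentially crystalline representations of type $\tau$ with weights $\eta$ at every embedding. The potentially crystalline deformation rings are versal rings for it (Thm.~4.8.12 and Prop.~4.8.10). These rings are reduced \cite[Thm.~3.3.8]{Kis08}, and hence so are the smooth charts of $\Xt$.
\end{itemize}

A \emph{$\Zpbar$-point} always means a point over the ring of integers $\cO'$ of some finite extension, which we enlarge freely. Let $A$ be a flat $\cO$-algebra, topologically of finite type. Every closed point of $\Spec A/\varpi$ lifts to a $\Zpbar$-point of $A$, and if $A$ is reduced, its elements are determined by their values at $\Zpbar$-points \cite[\S\S3.1, 8.3]{Bos14}. By (EG4), the last statement also holds for functions on $\Xt$ and on anything smooth over it.

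\section{Integral and mod $p$ Hecke algebras}\label{sec3}

In this section the $\mu_i$ are assumed to be distinct. In \S\ref{subsec:int} we give a basis of $\cH(\sig^\circ(\tau))$ and find its eigenvalues. In \S\ref{subsec:modp} we compute the top row of the diagram in Theorem \ref{thm:main}.

\subsection{The Hecke algebra of the type}\label{subsec:int}
Let $\rI\subset\rK$ be the preimage of $B(k)$, so that $\cind_\rK^\rG\sig^\circ(\tau)=\cind_\rI^\rG\til\mu$. For a smooth $\cO[\rG]$-module $V$, the algebra $\cH(\sig^\circ(\tau))$ acts on $V^\mu=\Hom_\rG(\cind_\rI^\rG\til\mu,V)$, which is the $\til\mu$-eigenspace of $\rI$ in $V$.

For a permutation matrix $w$, the double coset $\rI w\pi^{-\nu}\rI$ supports a nonzero $\til\mu$-biequivariant function exactly when $w\mu=\mu$, that is, when $w=1$. So $\cH(\sig^\circ(\tau))$ has an $\cO$-basis $(T_\nu)_{\nu\in\Z^n}$, where $T_\nu$ is supported on $\rI\pi^{-\nu}\rI$ and $T_\nu(\pi^{-\nu})=1$. Choose a Borel subgroup $B'=TU'$ for which $\nu$ is dominant, and let $N=\rI\cap U'(K)$. The Iwahori factorization gives $\rI\pi^\nu\rI=N\pi^\nu\rI$, and therefore
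\begin{equation}\label{eq:T}
T_\nu F=\sum_{g\in N/\pi^\nu N\pi^{-\nu}}g\pi^\nu F\qquad(F\in V^\mu).
\end{equation}
The number of terms is $\delta_{B'}(\pi^\nu)^{-1}=q^\ell$, where $\delta_{B'}$ is the modulus character and $\ell=\sum_{a<b}|\nu_a-\nu_b|$.

\begin{prop}\label{prop:eigen}
Let $\rho\in\Xt(\Zpbar)$ have parameter $t$, and let $\Pi=r_p^{-1}(\WD(\rho))$. Then $\Pi^\mu$ is a line, on which $T_\nu$ acts by $m_\nu(t)$.
\end{prop}
\begin{proof}
Let $\xi$ be the character of $T(K)$ with components $\xi_i=\chi_i\ur_{q^{i-n}t_i}|\cdot|^{(1-n)/2}$. The ratios $\xi_a/\xi_b$ with $a\neq b$ are ramified. So the normalized induction of $\xi$ from $B'$ is irreducible and independent of $B'$ \cite{BZ77}, and it is $\Pi$. We have $\rG=\bigsqcup_wB'(K)w\rI$, and again only $w=1$ supports a $\til\mu$-eigenfunction. Thus $\Pi^\mu$ is spanned by a function $F$ with $F(1)=1$. By \eqref{eq:T},
\[
(T_\nu F)(1)=q^\ell\,\delta_{B'}^{1/2}(\pi^\nu)\,\xi(\pi^\nu)=q^{\frac\ell2+\frac{n-1}2\sum_i\nu_i-\langle\eta,\nu\rangle}\,t^\nu=m_\nu(t).\qedhere
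\]
\end{proof}

\subsection{Reduction mod $p$}\label{subsec:modp}
Fix a nonzero $v\in\sig^{U(k)}$. By \cite[Thm.~1.2]{Her11}, the formula
\[
\cS_\sig(\phi)(\pi^{-\nu})\,v=\sum_{g\in U(K)/U(\cO_K)}\phi(\pi^{-\nu}g)\,v
\]
defines an isomorphism of algebras $\cS_\sig:\cH(\sig)\to\cH^+$. Let $V=\cind_\rK^\rG\sig$, and let $F_0\in V^\mu$ be the function supported on $\rK$ with $F_0(1)=v$. It corresponds to the quotient map $\mathrm{pr}:\cind_\rI^\rG\til\mu\to V$.

\begin{prop}\label{prop:R}
There is a unique homomorphism $\cR:\cH(\sig^\circ(\tau))\to\cH(\sig)$ with $\cR(\phi)\circ\mathrm{pr}=\mathrm{pr}\circ\phi$ for all $\phi$. The element $\cS_\sig\cR(T_\nu)$ is $x^\nu$ if $\nu$ is dominant, and $0$ otherwise.
\end{prop}
\begin{proof}
We have $\rG=\bigsqcup_\nu\rK\pi^{-\nu}\rI$. The image of $\rK\cap\pi^{-\nu}\rI\pi^\nu$ in $\GL_n(k)$ is a Borel subgroup $wB(k)w^{-1}$. It contains the root group $(a,b)$ when $\nu_a>\nu_b$, or when $\nu_a=\nu_b$ and $a<b$. So $w=1$ exactly when $\nu$ is dominant. If $F\in V^\mu$, then $F(\pi^{-\nu})$ has weight $\mu$ and is fixed by $wU(k)w^{-1}$, whose fixed line has weight $w\mu$. Hence $F(\pi^{-\nu})=c_\nu v$ with $c_\nu\in\F$, and $c_\nu=0$ unless $\nu$ is dominant. We obtain an injection
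\[
c:V^\mu\to\cH^+,\qquad c(F)=\textstyle\sum_\nu c_\nu x^\nu .
\]

Suppose that $F(\pi^{-\nu}g)\ne0$ with $g\in U(K)$. Then $\pi^{-\nu}g$ lies in $\rK\pi^{-\nu'}\rI=\rK\pi^{-\nu'}U(\cO_K)$ for some dominant $\nu'$. So $\pi^{-\nu}gg_0\pi^{\nu'}\in B(\cO_K)$ for some $g_0\in U(\cO_K)$, which forces $\nu=\nu'$ and $g\in U(\cO_K)$. For $\phi\in\cH(\sig)$, apply this to $F=\phi(F_0)$, which is the function $g\mapsto\phi(g)v$. Only the trivial coset contributes to the Satake sum, so $\cS_\sig(\phi)=c(\phi(F_0))$. Since $\cS_\sig$ is bijective and $c$ is injective, $\phi\mapsto\phi\circ\mathrm{pr}$ is a bijection $\cH(\sig)\to V^\mu$. This gives $\cR$, and $\cS_\sig\cR(T_\nu)=c(T_\nu F_0)$.

By \eqref{eq:T}, $T_\nu F_0$ is supported on $\rK\pi^{-\nu}\rI$, so it vanishes unless $\nu$ is dominant. For dominant $\nu$, take $N=U(\cO_K)$. Then $(T_\nu F_0)(\pi^{-\nu})=\sum_gF_0(\pi^{-\nu}g\pi^\nu)=v$.
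\end{proof}

\section{Breuil--Kisin modules and global functions}\label{sec4}

The weight $\sig$ is now arbitrary. In \S\ref{subsec:latt} we recall Breuil--Kisin lattices and show that they are unique for separated $\sig$. In \S\ref{subsec:func} we use them to construct functions $F_I$ and the map $\Psi^\tau$. In \S\ref{subsec:slopes} we study the values of these functions.

\subsection{Lattices}\label{subsec:latt}
Let $L=K(\pi_L)$ with $\pi_L^{q-1}=-\pi$. Since $\pi$ is a norm from $L$, the $\chi_i$ are characters of $\Delta=\Gal(L/K)\simeq k^\times$. An element $a\in k^\times$ multiplies $\pi_L$ by the Teichm\"uller lift $\til a$. Let $E_L(u)$ be the minimal polynomial of $\pi_L$ over $K_0$; it is Eisenstein of degree $e(q-1)$.

For a $p$-adically complete $\cO$-algebra $\Lambda$, put $\fS_\Lambda=(W(k)\otimes_{\Z_p}\Lambda)\llbracket u\rrbracket$. It has the usual Frobenius with $\varphi(u)=u^p$, and $a\in\Delta$ acts on it by $u\mapsto\til au$. It is a product of copies of $\Lambda\llbracket u\rrbracket$ indexed by the $\kappa_j$. Its modules decompose accordingly into \emph{components}.

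Take a $\Lambda$-point of $\cX_n$ and twist it by $\veps^{1-n}$. Then \cite[Prop.~3.7.2]{EG23} attaches to it, functorially, an \'etale $\varphi$-module in the variable $u^{q-1}$. For a Galois representation, this is the covariant \'etale $\varphi$-module of its restriction to $K((-\pi)^{1/p^\infty})$. Extending scalars gives an \'etale $\varphi$-module $M_\Lambda$ over the $p$-adic completion $\fS_\Lambda[1/u]^\wedge$, with a semilinear action of $\Delta$.

\begin{defn}
A \emph{lattice} in $M_\Lambda$ is a projective $\fS_\Lambda$-submodule $\fM$ of rank $n$ with $\fM[1/u]^\wedge=M_\Lambda$ such that
\begin{itemize}
\item[(a)] $E_L^{n-1}\fM\subset\fS_\Lambda\varphi(\fM)\subset\fM$;
\item[(b)] $\fM$ is $\Delta$-stable, and each component of $\fM/u\fM$ is, locally on $\Lambda$, isomorphic to $\bigoplus_i\chi_i$.
\end{itemize}
\end{defn}

We need two foundational results. The first is that \emph{if $p$ is nilpotent in $\Lambda$, the functor of lattices on $\Lambda$-algebras is represented by a proper algebraic space over $\Lambda$}. Without condition (b) this is \cite[Thm.~5.4.11]{EG21}, following \cite{PR09}. Condition (b) cuts out an open and closed part of the closed locus of $\Delta$-fixed points, because $p\nmid\#\Delta$.

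The second is due to Kisin. For $\rho\in\Xt(\cO')$ let $D(\rho)=D_{\mathrm{cris}}((\rho\otimes\veps^{1-n})|_{G_L})$, with its actions of $\varphi$ and $\Delta$. If $\rho$ has parameter $t$, then by the definition of $\WD$,
\begin{equation}\label{eq:eigen}
\text{the joint eigenvalues of $(\Delta,\varphi^f)$ on each component of $D(\rho)$ are the pairs $(\chi_j,\,q^{j-1}t_j)$.}
\end{equation}

\begin{thm}[Kisin]\label{thm:kisin}
For $\rho\in\Xt(\cO')$, the module $M_{\cO'}$ has exactly one lattice $\fM$. There is a $(\varphi,\Delta)$-equivariant isomorphism $(\fM/u\fM)[1/p]\simeq D(\rho)$. On each component and at each root $z$ of $E_L$, the map $\varphi^*\fM\to\fM$ has elementary divisors $1,u-z,\dots,(u-z)^{n-1}$ over $\Qpbar\llbracket u-z\rrbracket$.
\end{thm}

This is \cite[Thm.~1.2.1]{Kis10} for the field $L$, with uniqueness given by \cite[Prop.~2.1.12]{Kis06}. The actions of $\cO'$ and $\Delta$ come from functoriality; compare \cite[\S5]{CL18}.

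\begin{lem}\label{lem:unique}
If $\sig$ is separated and $\Lambda$ is an $\F$-algebra, then $M_\Lambda$ has at most one lattice.
\end{lem}
\begin{proof}
Let $\fM,\fM'$ be lattices. Working locally, we may choose bases, in which $\varphi$ has matrices $C,C'$. Let $X$ express the basis of $\fM'$ in that of $\fM$, so that $\varphi(X)=C^{-1}XC'$. Suppose that $X$ has a pole of order $m>0$ at $u=0$. Then $\varphi(X)$ has a pole of order $pm$. Since $E_L^{n-1}=u^{(p-1)H}$ in $\fS_\Lambda$, condition (a) gives $pm\le(p-1)H+m$, so $m\le H$.

Multiplication by $u^m$ induces a nonzero map $\fM'/u\fM'\to\fM/u\fM$. By (b), $\mu_a=\mu_b\kappa_j^m$ for some $a,b,j$. Separatedness excludes $a\ne b$, and $0<m\le H<q-1$ excludes $a=b$. So $X$ has no pole and $\fM'\subset\fM$. We conclude by symmetry.
\end{proof}

\subsection{Global functions}\label{subsec:func}
For $I,J\subset[n]$, write $J\sim I$ if the multisets $\{\chi_j\}_{j\in J}$ and $\{\chi_i\}_{i\in I}$ are equal. If $\rho\in\Xt(\Zpbar)$ has parameter $t$, put
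\[
F_I(\rho)=\sum_{J\sim I}m_J(t).
\]
By \eqref{eq:mJ} and \eqref{eq:eigen} this does not depend on the choice of $t$. When the $\mu_i$ are distinct, it is just $m_I(t)$.

\begin{prop}\label{prop:func}
There are a flat $\cO$-algebra $A$, topologically of finite type, and a morphism $\Spf A\to\Xt$ such that
\begin{enumerate}
\item every $\Zpbar$-point of $\Xt$ lifts to $A$;
\item each $F_I$, viewed as a function on the $\Zpbar$-points of $A$, is given by an element of $A$.
\end{enumerate}
If $\sig$ is separated, each $F_I$ is given by an element of $\cO(\Xt)$.
\end{prop}
\begin{proof}
Choose a smooth surjection $\Spf R\to\Xt$. The spaces of lattices over the rings $R/\varpi^a$ form a proper $p$-adic formal algebraic space $Z\to\Spf R$. Every $\Zpbar$-point of $R$ lifts to $Z$ by Theorem \ref{thm:kisin}. Choose an affine \'etale cover $\Spf A'\to Z$ over which the universal lattice $\fM$ has a basis whose $i$-th vector is a $\chi_i$-eigenvector modulo $u$. Let $A$ be the quotient of $A'$ by the ideal of elements which vanish at all $\Zpbar$-points. Then $A$ is flat, and (1) holds.

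Let $d=\#I$. Let $C_j$ be the matrix over $A\llbracket u\rrbracket$ of the $j$-th component of $\varphi^*\fM\to\fM$. Divide a $d\times d$ minor of $C_j$ by the distinguished polynomial $E_L^{\binom d2}$, taken in the same component. The Weierstrass remainder is a polynomial over $A$, and its formation commutes with specialization. By Theorem \ref{thm:kisin}, at any $\Zpbar$-point the minor vanishes to order at least $0+1+\dots+(d-1)=\binom d2$ at each root of $E_L$, and these roots are simple. So the remainder vanishes at every $\Zpbar$-point of $A$, and is therefore zero.

Now set $u=0$. We find that $\bigwedge^dC_j(0)$ is divisible by $p^{\binom d2}$ over $A$. The matrix $\Theta$ of $\varphi^f$ on one component of $\fM/u\fM$ is a product of the $f$ matrices $C_j(0)$, so $\bigwedge^d\Theta$ is divisible by $q^{\binom d2}$. In particular
\[
q^{-\binom d2}\sum_{J\sim I}\det(\Theta_{ab})_{a,b\in J}\in A .
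\]
The matrix $\Theta$ preserves the $\Delta$-isotypic summands. The sum is thus the trace of $\Theta$ on a tensor product of exterior powers of these summands. By Theorem \ref{thm:kisin}, \eqref{eq:eigen} and \eqref{eq:mJ}, the displayed element takes the value $F_I(\rho)$ at any point above $\rho$. This proves (2).

Let $\sig$ be separated. By Lemma \ref{lem:unique}, $Z\to\Spf R$ is a proper monomorphism modulo $\varpi$. So it is a closed immersion modulo $\varpi$, and hence a closed immersion by Nakayama's lemma. It contains all $\Zpbar$-points of the reduced flat ring $R$, so $Z=\Spf R$. Consequently $\Spf A'\to\Xt$ is a smooth cover and $A=A'$. The two pullbacks of $F_I$ to $\Spf A\times_{\Xt}\Spf A$ agree at $\Zpbar$-points. They are therefore equal (\S\ref{subsec:EG}), and $F_I$ descends.
\end{proof}

\begin{cor}\label{cor:Psi}
If $\sig$ is separated, a unique homomorphism $\Psi^\tau:\cH(\sig^\circ(\tau))\to\cO(\Xt)$ interpolates the local Langlands correspondence. If $\rho$ has parameter $t$, then $\Psi^\tau(T_\nu)(\rho)=m_\nu(t)$.
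\end{cor}
\begin{proof}
The values of $F_{[n]}=t_1\cdots t_n$ are units, because $\det\rho=\ur_{t_1\cdots t_n}\veps^{\binom n2}\prod_i\chi_i$. Hence $F_{[n]}$ is invertible. Given $\nu$, let $r=\min_i\nu_i$ and $I_s=\{i:\nu_i\ge s\}$, and set
\[
\Psi^\tau(T_\nu)=F_{[n]}^{\,r}\prod_{s>r}F_{I_s}\qquad(F_\emptyset=1).
\]
Since the $I_s$ are nested, the value of this function at $\rho$ is $m_\nu(t)$. Extend $\Psi^\tau$ linearly. By Proposition \ref{prop:eigen}, its value at each $\rho$ is the character by which $\cH(\sig^\circ(\tau))$ acts on $\Pi^\mu$. Functions on $\Xt$ are determined by their values, so $\Psi^\tau$ is multiplicative and unique.
\end{proof}

\subsection{Slopes}\label{subsec:slopes}

\begin{lem}\label{lem:wa}
Call $t\in(\Qpbar^\times)^n$ \emph{bounded} if $\val m_J(t)\ge0$ for all $J\subset[n]$, with equality for $J=[n]$.
\begin{enumerate}
\item Every parameter of a point $\rho\in\Xt(\Zpbar)$ is bounded.
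\item If $t$ is bounded and the numbers $q^{j-1}t_j$ are distinct, then $t$ is a parameter of some $\rho\in\Xt(\Zpbar)$.
\item If $F_{[1]}(\rho),\dots,F_{[n]}(\rho)$ are units, then $\rhobar$ is ordinary with eigenvalues $x$, where $x_1\cdots x_d$ is the reduction of $F_{[d]}(\rho)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $D$ be a $(\varphi,\Delta)$-module, free over $K_0\otimes_{\Qp}\Qpbar$, with joint eigenvalues as in \eqref{eq:eigen}. Give $(L\otimes_{K_0}D)^\Delta$ a filtration with jumps $0,\dots,n-1$ at each embedding of $K$. Let $D'\subset D$ be a $(\varphi,\Delta)$-stable submodule of rank $d$, with eigenvalues indexed by $J$; every $J$ occurs for some $D'$. Let $t_N(D')$ be the valuation of $\det\varphi^f$ on a component of $D'$. Let $t_H(D')$ be the sum of the jumps of $D'$, averaged over the embeddings of $K$. Then
\[
t_N(D')=\tbinom d2+\val m_J(t),\qquad t_H(D')\ge\tbinom d2,
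\]
with equality on the right exactly when the jumps of $D'$ are $0,\dots,d-1$ at each embedding. By \cite{CF00} (with coefficients, see \cite[Prop.~3.1.1.5]{BM02}), $D$ has the form $D(\rho)$ if and only if it is weakly admissible: $t_N(D')\ge t_H(D')$ for all $D'$, with equality for $D$. This proves (1).

In (2), take $D$ to be a sum of rank one modules. It has only finitely many stable submodules $D'$. A filtration in general position has $t_H(D')=\binom d2$ for all of them, and so is weakly admissible.

In (3), let $t$ be a parameter of $\rho$. By (1), for each $d$ there is $J_d\sim[d]$ with $\val m_{J_d}(t)=0$, and the $d$ smallest of the slopes $\val(q^{j-1}t_j)$ have sum $\binom d2$. So the slopes are $0,\dots,n-1$, and $J_d$ indexes the $d$ smallest. Since $J_d\sim[d]$ for all $d$, the character paired with slope $d-1$ is $\chi_d$. We may thus choose the parameter so that all $t_i$ are units. Then $F_{[d]}(\rho)\equiv t_1\cdots t_d\bmod q$.

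The part $D_d\subset D(\rho)$ of slopes less than $d$ satisfies $\binom d2=t_N(D_d)\ge t_H(D_d)\ge\binom d2$. So the $D_d$ are weakly admissible, and they define a $G_K$-stable flag in $\rho$. The quotient $D_d/D_{d-1}$ has jump $d-1$ at each embedding and eigenvalue $(\chi_d,q^{d-1}t_d)$. Hence the $d$-th graded piece of the flag is $\chi_d\ur_{t_d}\veps^{n-d}$.
\end{proof}

\section{Spectral mod $p$ Satake isomorphism}\label{sec5}

From now on $\sig$ is non-Steinberg. In \S\ref{subsec:ord} we describe a dense set of points of $\cC_\sig$. In \S\ref{subsec:poles} we show that $S_\sig$ takes values in $\cH^+$, and in \S\ref{subsec:end} we deduce Theorem \ref{thm:main}.

\subsection{Ordinary points}\label{subsec:ord}
Let $T^\circ\subset\G_m^n$ be the dense open set where $x_1^{p-1},\dots,x_n^{p-1}$ are distinct. Let $\Omega$ be the set of all ordinary $\rhobar$ with eigenvalues in $T^\circ(\Fpbar)$.

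\begin{prop}\label{prop:ord}
The set $\Omega$ is a dense subset of $\cC_\sig$, and $\cC_\sig\subset\Xt$. The map $S_\sig$ is well defined and injective. If $g\in\cO(\cC_\sig)$ and $\rhobar$ is ordinary with eigenvalues $x\in T^\circ$, then $g(\rhobar)=S_\sig(g)(x)$.
\end{prop}
\begin{proof}
For $x\in T^\circ$ and $a\ne b$ we have $\psi_a(x)/\psi_b(x)\ne\ov\veps$, since $\ov\veps^{\,p-1}=1$. By Tate duality,
\begin{equation}\label{eq:H2}
H^2(G_K,\psi_a(x)\psi_b(x)^{-1})=0 .
\end{equation}

We construct inductively a $(\varphi,\Gamma)$-module $N_i$ over $V_i=T^\circ\times\mathbf A^{r_i}$ whose fibres above $x$ run through all upper triangular representations with diagonal $\psi_1(x),\dots,\psi_i(x)$. Start with the family $N_1=\psi_1$. By \eqref{eq:H2} and (EG3), the Herr complex of $N_i\otimes\psi_{i+1}^{-1}$ has no $H^2$. Its $H^1$ therefore commutes with base change. If $c_1,\dots,c_r$ generate this $H^1$, let $N_{i+1}$ be the extension with class $\sum_lz_lc_l$ over $V_i\times\Spec\F[z_1,\dots,z_r]$.

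Thus $\Omega$ is the image of $V_n(\Fpbar)$ under a morphism $V_n\to\cX_{n,\red}$, and its closure is irreducible. By (EG1) this closure contains the irreducible component $\cC_\sig$, so it equals $\cC_\sig$.

In particular the morphism $\cC_\mu\to\cX_{n,\red}$, $x\mapsto\bigoplus_i\psi_i(x)$, sends a dense open set into $\cC_\sig$. It therefore factors through $\cC_\sig$, and $S_\sig$ is defined. By (EG2), $g(\rhobar)=g(\rhobar^{\mathrm{ss}})=S_\sig(g)(x)$. As $\cC_\sig$ is reduced and $\Omega$ is dense, $S_\sig$ is injective.

Finally let $\rhobar\in\Omega$, and lift its eigenvalues to units $t_i$. By \eqref{eq:H2} and Nakayama's lemma, the successive extension classes lift. So $\rhobar$ has an upper triangular lift $\rho$ with diagonal characters $\chi_i\ur_{t_i}\veps^{n-i}$. On $G_L$ these are unramified twists of strictly decreasing powers of $\veps$, and any such representation is semistable \cite{Per94}. The monodromy operator is zero: the $t_i$ are distinct units, so no two of the Frobenius eigenvalues $q^{i-n}t_i$ have ratio $q$. Hence $\rho\in\Xt(\Zpbar)$. The closed substack $\Xt$ thus contains $\Omega$, and so contains $\cC_\sig$.
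\end{proof}

\subsection{Absence of poles}\label{subsec:poles}

\begin{prop}\label{prop:poles}
The image of $S_\sig$ is contained in $\cH^+$.
\end{prop}
\begin{proof}
Let $g\in\cO(\cC_\sig)$. Then $P=S_\sig(g)$ is a Laurent polynomial in $y_1,\dots,y_n$. Use these coordinates to view $T^\circ$ as an open subset of $\mathbf A^n$. Write $P=P_1/P_2$ with $P_1,P_2\in\F[y_1,\dots,y_n]$. After multiplying both by a suitable nonzero polynomial, we may assume that both vanish on $\mathbf A^n\smallsetminus T^\circ$. Let $\til P_1,\til P_2$ be their coefficientwise Teichm\"uller lifts.

Take $A$ from Proposition \ref{prop:func}, and put $Y=(F_{[1]},\dots,F_{[n]})\in A^n$. The preimage of $\cC_\sig$ is a closed subscheme of $\Spec A/\varpi$, so the pullback of $g$ lifts to some $\til g\in A$. Consider
\[
h=\til P_2(Y)\,\til g-\til P_1(Y)\in A .
\]

We claim that $h$ vanishes at every closed point of $\Spec A/\varpi$. Lift such a point to a $\Zpbar$-point, with representation $\rho$, and let $y$ be the reduction of $Y(\rho)$. If $y\notin T^\circ$, then $P_1(y)=P_2(y)=0$. If $y\in T^\circ$, then Lemma \ref{lem:wa}(3) and Proposition \ref{prop:ord} show that $\rhobar\in\cC_\sig$ and $g(\rhobar)=P(y)$. This proves the claim. As $A/\varpi$ is of finite type over $\F$, some power of $h$ lies in $\varpi A$. So there is a constant $\gamma>0$ with
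\begin{equation}\label{eq:gap}
\val h\ge\gamma\quad\text{at every $\Zpbar$-point of $A$.}
\end{equation}

Suppose that $P\notin\cH^+$, so that $P$ has a pole along $y_d=0$ for some $d<n$. Let $y_d^a$ be the exact power of $y_d$ dividing $P_1$. Then $y_d^{a+1}$ divides $P_2$. Choose units $z_i\in\Zpbar^\times$, for $i\ne d$, at which the coefficient of $y_d^a$ in $\til P_1$ is a unit. Choose $z_d$ of valuation $s>0$, with $s<\frac12$ and $as<\min(\gamma,\frac12)$. Then
\[
\val\til P_1(z)=as<\val\til P_2(z).
\]

Put $z_0=1$ and $t_i=z_i/z_{i-1}$. Thus $\val t_d=s$, $\val t_{d+1}=-s$, and the other $t_i$ are units. We have $m_{[i]}(t)=z_i$, while $\val m_J(t)\ge1-s>\frac12$ if $J$ is not of the form $[i]$. The numbers $q^{j-1}t_j$ have distinct valuations. By Lemma \ref{lem:wa}(2) and Proposition \ref{prop:func}(1), some $\Zpbar$-point of $A$ has parameter $t$. At this point $Y\equiv z\bmod q^{1/2}$, and so $\val h=as<\gamma$. This contradicts \eqref{eq:gap}.
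\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:end}
Since $\cS_\sig$ is an isomorphism onto $\cH^+$, part (1) follows from Propositions \ref{prop:ord} and \ref{prop:poles}.

In part (2), $\sig$ is separated by Lemma \ref{lem:deep}. Corollary \ref{cor:Psi} provides $\Psi^\tau$, and Proposition \ref{prop:R} provides $\cR$. Let $x\in(\Fpbar^\times)^n$, and lift it to $t\in(\Zpbar^\times)^n$. The point $\bigoplus_i\chi_i\ur_{t_i}\veps^{n-i}$ of $\Xt$ has parameter $t$ and reduces to $\bigoplus_i\psi_i(x)$. So the value of $S_\sig R^\tau_\sig\Psi^\tau(T_\nu)$ at $x$ is the reduction of $m_\nu(t)$. This is $x^\nu$ if $\nu$ is dominant, and $0$ otherwise. Comparing with Proposition \ref{prop:R} gives $S_\sig R^\tau_\sig\Psi^\tau=\cS_\sig\cR$, that is,
\[
\ov\Phi_\sig\circ R^\tau_\sig\circ\Psi^\tau=\cR .
\]
The map $\cR$ is surjective, because the image of $\cS_\sig\cR$ contains every dominant monomial. Hence the injection $\ov\Phi_\sig$ is bijective, and $R^\tau_\sig$ is surjective. The displayed identity is the left square of the diagram, and the right square is part (1). \qed

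\end{document}
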